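\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathop{\mathbb{E}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Prime orbits of smooth strictly ergodic systems}
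\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth, volume preserving, uniquely ergodic, weakly mixing and M\"obius disjoint diffeomorphism of $\bT^6$ with zero entropy, one of whose orbits lies in a prescribed small ball at every prime time. Every probability measure is the limit distribution at prime times of an orbit of some such map. We also show that the prime number theorem and the polynomial Sarnak conjecture fail for some strictly ergodic analytic skew products over a rotation of the circle.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space. The behavior of the orbit of a point $x$ at prime times is recorded by the measures
\[
\nu_N(T,x)=\frac1{\pi(N)}\sum_{p\leq N}\delta_{T^px}.
\]
If all powers of $T$ are uniquely ergodic, one may hope for a prime number theorem, asserting that $\nu_N(T,x)$ converges to the invariant measure for every $x$. We show that this can fail completely for smooth systems of zero entropy.

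The map $T$ is \emph{M\"obius disjoint} if $\sum_{n\leq N}\mu(n)f(T^nx)=o(N)$ for every continuous $f$ and every $x$. Denote by $\cG$ the set of $C^\infty$ volume preserving diffeomorphisms of $\bT^6$ that are uniquely ergodic, weakly mixing, M\"obius disjoint and of zero topological entropy. All non-zero powers of such a map are minimal and uniquely ergodic.

Call a set $S\subset\bZ$ \emph{thin} if it meets only $o(j!)$ residue classes modulo $j!$ as $j\to\infty$. These are the sets of density zero in the sense of Buck \cite{Bu46}. The primes are thin. So are the squares, the cubes, the integers with at most $r$ prime factors for a fixed $r$, and finite unions of these sets.

\begin{theorem}\label{Trap}
For every thin set $S$ and every non-empty open set $U\subset\bT^6$, there are $T\in\cG$ and $x\in\bT^6$ such that
\[
T^nx\in U\quad\text{for all }n\in S.
\]
In particular, a prime orbit of $T$ can be contained in an arbitrarily small ball.
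\end{theorem}

The distribution at prime times can also be prescribed.

\begin{theorem}\label{AnyMeasure}
For every Borel probability measure $\nu$ on $\bT^6$, there are $T\in\cG$ and $x\in\bT^6$ such that $\nu_N(T,x)\to\nu$.
\end{theorem}

Our third result is in the analytic category. Let $Y=\SL(2,\bR)/\Gamma$, where $\Gamma$ is a cocompact lattice containing $-I$, and let $\pr:\bT\times Y\to Y$ be the projection.

\begin{theorem}\label{Analytic}
There are an irrational $\alpha$ and an analytic map $A:\bT\to\SL(2,\bR)$ with the following properties. The skew product
\begin{equation}\label{SkewEq}
T(x,y)=(x+\alpha,A(x)y)
\end{equation}
on $\bT\times Y$ has zero entropy and is M\"obius disjoint, and its non-zero powers are minimal and uniquely ergodic. For a residual set of points $\xi\in\bT\times Y$ and all real $f\in C(Y)$:
\begin{enumerate}
\item the averages $\frac1{\pi(N)}\sum_{p\leq N}f(\pr T^p\xi)$ have upper limit $\max f$ and lower limit $\min f$;
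\item for every $P\in\bZ[t]$ of degree at least $2$ with positive leading coefficient,
\[
\limsup_{N\to\infty}\frac1N\sum_{n\leq N}\mu(n)f(\pr T^{P(n)}\xi)=\frac3{\pi^2}(\max f-\min f).
\]
\end{enumerate}
\end{theorem}

Sarnak \cite{S09} conjectured that all systems of zero entropy are M\"obius disjoint. For skew products $(x,y)\mapsto(x+\alpha,y+h(x))$ on $\bT^2$, this was proved by Liu and Sarnak \cite{LS15} for a class of analytic $h$, and by Wang \cite{W17} for all analytic $h$. The regularity was later lowered to $C^{1+\epsilon}$ in a series of papers \cite{HWY19,KLR21,dF22}.

The corresponding question for primes is harder, and no general conjecture has been formulated for it. Convergence holds at almost every point by the work of Bourgain \cite{B88} and Wierdl \cite{Wi88}, and at every point of a nilsystem by the work of Green and Tao \cite{GT12}. Kanigowski, Lema\'nczyk and Radziwi\l\l{} \cite{KLR24} proved the prime number theorem for the uniquely ergodic skew products above when $h$ is analytic with zero mean. Kanigowski \cite{K20} proved it for some smooth weakly mixing flows. For horocycle flows there are results at prime and almost prime times in \cite{SU15,FKR24}.

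The earlier counterexamples are not smooth. Pavlov \cite{P08} gave symbolic ones along any set of zero upper Banach density. Fr\k{a}czek, Kanigowski and Lema\'nczyk \cite{FKL22} gave Toeplitz ones along primes and almost primes. The paper \cite{KLR24} contains a counterexample with $h$ merely continuous. That example and a Toeplitz example of Lian and Shi \cite{LiS21} also disprove the polynomial version of Sarnak's conjecture \cite{E15}. These works left open the possibility that smoothness rules out such behavior. The theorems above show that it does not. To our knowledge they give the first smooth, totally uniquely ergodic systems of zero entropy for which the prime number theorem fails.

The proofs use approximation by conjugation, due to Anosov and Katok \cite{AK70}, in the uniquely ergodic form of Fathi and Herman \cite{FH77}. In the usual scheme, the information that defines the orbit is carried by the conjugacies. Smoothness then forces the new motion to be far too slow to react to individual primes. We store the information in the initial point instead. A hyperbolic flow, run at a small fixed speed, reads it out. A much slower clock later reverses this flow, so that the map is periodic again. This is enough for Theorem \ref{Analytic}, whose phase space is that of Herman's minimal diffeomorphism of positive entropy \cite{H81}.

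Theorem \ref{Trap} concerns every prime, including those that come in dense clusters. The orbit must therefore be able to stop at short notice and stay for a long time. Unique ergodicity, on the other hand, forbids any orbit to stay for a positive proportion of the time. We reconcile the two by a further coordinate that acts as a budget. It advances whenever a halt is requested, and halts are granted only while it lies in a short arc. As in the Toeplitz examples \cite{FKL22}, it is the scarcity of residue classes containing primes that allows the construction to be iterated.

We do not know whether Theorems \ref{Trap} and \ref{AnyMeasure} hold with analytic $T$, or on $\bT^2$. The conclusion of Theorem \ref{Trap} forces $S$ to have zero upper Banach density, and we do not know whether this weaker condition suffices.\newline

\noindent{\bf Notations.} We write $\bT=\bR/\bZ$, and $\|t\|$ for the distance from $t$ to $\bZ$. Averages over finite sets are denoted by $\bE$. The metric $d$ on $\bT^6$ is the maximum of the coordinate distances. Integrals over a manifold are taken with respect to its normalized volume, and $\varphi$ is Euler's function.

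\section{Limits of periodic maps}

This section contains two facts that are common to all the constructions. The first rests on the following estimate of Matom\"aki, Radziwi\l\l{} and Tao.

\begin{proposition}\label{MRT}
For every $q\in\bN$,
\[
\lim_{J\to\infty}\limsup_{N\to\infty}\bE_{n\leq N}\Big|\bE_{j\leq J}\mu(n+jq)\Big|=0.
\]
\end{proposition}

This is \cite[Theorem 1.7]{MRT15} applied to $\mu$ at the frequencies $a/q$, which detect the progression. The use we make of it is the mechanism of Wang's proof in \cite{W17}.

\begin{lemma}\label{Generic}
Let $X$ be a closed Riemannian manifold. There are $C^1$-open sets $\cO_1,\cO_2,\dots$ of diffeomorphisms of $X$, each containing all the periodic ones, such that every $T\in\bigcap_k\cO_k$ has zero entropy and is M\"obius disjoint.
\end{lemma}

\begin{proof}
Let $\cO_k$ consist of those $T$ for which there are $q,J\in\bN$ such that the upper limit in Proposition \ref{MRT} is less than $1/k$, and
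\[
\max_{j\leq J}\sup_xd(T^{jq}x,x)<\frac1k,\qquad\sup_x\|D_xT^q\|<e^{q/k}.
\]
This set is open. It contains every periodic map by Proposition \ref{MRT}.

Let $T\in\cO_k$. The bound on the derivative shows that the entropy of $T$ is at most $(\dim X)/k$. If $f$ is $1$-Lipschitz and $|f|\leq1$, then
\begin{align*}
\Big|\bE_{n\leq N}\mu(n)f(T^nx)\Big|
&=\Big|\bE_{n\leq N}\bE_{j\leq J}\mu(n+jq)f(T^{n+jq}x)\Big|+o(1)\\
&\leq\bE_{n\leq N}\Big|\bE_{j\leq J}\mu(n+jq)\Big|+\frac1k+o(1)\leq\frac2k+o(1).
\end{align*}
The lemma follows on letting $k\to\infty$.
\end{proof}

The second fact says that running a flow back and forth does not spoil equidistribution.

\begin{lemma}\label{Sweep}
Given $C,\epsilon>0$ and $q\in\bN$, there is $\lambda\geq1$ with the following property. Let $(\Phi_s)$ be a continuous flow on a compact space $X$. Let $\psi:\bT\times X\to\bC$ be continuous, bounded by $C$, and $C$-Lipschitz in its first variable. Suppose that
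\[
\Big|\frac1L\int_0^L\psi(t,\Phi_sx)\dd s\Big|\leq\epsilon\quad\text{for all }t\in\bT,\ x\in X,\ L\geq L_0.
\]
Then for all $|\Lambda|\geq\lambda L_0$, $\theta\in\bT$ and $x\in X$,
\[
\Big|\int_0^1\psi\big(t,\Phi_{\Lambda\cos2\pi(qt+\theta)}x\big)\dd t\Big|\leq2\epsilon.
\]
\end{lemma}

\begin{proof}
Put $s(t)=\Lambda\cos2\pi(qt+\theta)$ and let $\rho>0$ be small. Discard the set where $|\sin2\pi(qt+\theta)|<\rho$, which has measure $O(\rho)$. Cut the rest into intervals $I$ with lengths in $[\rho^2,2\rho^2]$.

On each $I$, the derivative $s'$ is constant up to a factor $1+O(q\rho)$, and $s(I)$ has length at least $|\Lambda|\rho^3$. Freeze the first variable of $\psi$ on $I$ and use $s$ as the variable of integration. If $|\Lambda|\rho^3\geq L_0$, the average over $I$ is at most $\epsilon+O(Cq\rho)$ in absolute value. It remains to take $\rho$ small enough and $\lambda=\rho^{-3}$.
\end{proof}

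\section{Analytic skew products}

We now prove Theorem \ref{Analytic}. Write
\[
a_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},
\]
so that $a_su_t=u_{e^st}a_s$. By Furstenberg's theorem \cite{F73}, the flow $(u_t)$ on $Y$ is uniquely ergodic, and hence minimal. Normalize the metric on $Y$ so that $d(u_ty,y)\leq|t|$.

Let $\cA$ be the group of holomorphic maps $\bC/\bZ\to\SL(2,\bC)$ that are real on $\bT$, with the topology of locally uniform convergence. A pair $(\alpha,A)\in\bT\times\cA$ defines a volume preserving map $T$ by \eqref{SkewEq}, which depends continuously on the pair in the $C^1$ topology. Call the pair a \emph{coboundary} if $A(x)=B(x+\alpha)B(x)^{-1}$ for some $B\in\cA$. In that case
\begin{equation}\label{CobEq}
T^n(x,y)=\big(x+n\alpha,B(x+n\alpha)B(x)^{-1}y\big).
\end{equation}

Let $\cY$ be the closure of the set of coboundaries. It is a Baire space. The coboundaries with rational $\alpha$ are dense in it, and they define periodic maps. So by Lemma \ref{Generic}, a generic pair in $\cY$ gives a M\"obius disjoint map of zero entropy.

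\begin{lemma}\label{AnalyticUE}
For a generic pair in $\cY$, all non-zero powers of $T$ are uniquely ergodic.
\end{lemma}

\begin{proof}
Fix $j\in\bN$, $\epsilon>0$ and a smooth function $f$ of mean zero on $\bT\times Y$. The condition that $\sup|\bE_{n\leq N}f\circ T^{jn}|<3\epsilon$ for some $N$ is open. Countably many such conditions imply the conclusion, so it suffices to show that this one is dense.

Take a coboundary given by $\alpha=b/q$ and $B$. Replacing $B$ by $B'(x)=B(x)u_{\Lambda\cos2\pi qx}$ does not change $A$. Apply Lemma \ref{Sweep} to the flow $(u_t)$ and the function $f(x,B(x)y)-\int_Yf(x,\cdot)$. For large $\Lambda$ this gives
\[
\Big|\int_0^1f(x,B'(x)y)\dd x\Big|\leq2\epsilon\quad\text{for all }y\in Y.
\]
Now consider the coboundary defined by $B'$ and an irrational number close to $b/q$. It is close to the original pair. By \eqref{CobEq}, its averages $\bE_{n\leq N}f\circ T^{jn}$ converge uniformly to integrals of the form just estimated.
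\end{proof}

The following is a standard form of the specification property of the geodesic flow.

\begin{lemma}\label{Steer}
For every $r>0$ there is $L>0$ with the following property. If $0=s_0<s_1<\dots<s_J$ have gaps at least $L$, and $y,y_1,\dots,y_J\in Y$, then there is $t\in[0,r]$ such that $d(a_{s_j}u_ty,y_j)\leq2r$ for $1\leq j\leq J$.
\end{lemma}

\begin{proof}
By minimality there is $\ell$ such that every $u$-orbit segment of length $\ell$ is $r$-dense. Choose $L$ with $re^L\geq\ell+r$. We construct nested intervals $I_j$ of length $re^{-s_j}$, starting from $I_0=[0,r]$.

As $t$ runs over $I_{j-1}$, the point $a_{s_j}u_ty=u_{e^{s_j}t}a_{s_j}y$ describes a segment of length at least $\ell+r$. This segment has a subsegment of length $r$ that stays within $2r$ of $y_j$. Let $I_j$ be the corresponding set of parameters. Any $t\in I_J$ has the required property.
\end{proof}

Say that an eventually increasing sequence of integers $(n_j)$ has \emph{large gaps} if, for every $D$, the indices with $n_j-n_{j-1}<D$ have density zero. This holds for the polynomials in Theorem \ref{Analytic}. It holds for the primes by Brun's sieve.

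\begin{lemma}\label{AnalyticSteer}
Suppose $(n_j)$ has large gaps, and let $(y_j)$ be any sequence in $Y$. For a generic pair in $\cY$, the points $\xi$ satisfying
\[
\liminf_{J\to\infty}\bE_{j\leq J}d(\pr T^{n_j}\xi,y_j)=0
\]
form a residual set.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, $J_0\in\bN$ and a non-empty open set $O\subset\bT\times Y$. Consider the pairs for which the above average is less than $\epsilon$ for some $\xi\in O$ and some $J\geq J_0$. They form an open set. By Baire's theorem, applied first in $\cY$ and then in $\bT\times Y$, it suffices to show that this set is dense.

Take a coboundary $(b/q,A)$ given by $B$. For real $\delta$ put
\[
A_\delta(x)=B(x+b/q)\,a_{\delta\sin2\pi qx}\,B(x)^{-1}.
\]
Then $A_\delta\to A$ as $\delta\to0$. The pair $(b/q,A_\delta)$ belongs to $\cY$, because it is the limit as $Q\to\infty$ of the coboundaries given by
\[
\alpha=\frac bq+\frac1Q,\qquad B_Q(x)=B(x)\,a_{-\frac{\delta Q}{2\pi q}\cos2\pi qx}.
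\]

Choose $(x,y)\in O$ with $\sin2\pi qx\neq0$, and a small $\delta$ with $\sigma=\delta\sin2\pi qx>0$. The map defined by $(b/q,A_\delta)$ satisfies
\[
\pr T^n(x,y')=B(x+nb/q)\,a_{n\sigma}\,B(x)^{-1}y'\quad\text{for all }y'\in Y.
\]
Take $r$ small in terms of $B$, $O$ and $\epsilon$, and let $L$ be given by Lemma \ref{Steer}. After discarding a set of indices of density zero, the times $\sigma n_j$ are at least $L$ and have gaps at least $L$.

Apply Lemma \ref{Steer} to the remaining times with $j\leq J$, the point $B(x)^{-1}y$, and the targets $B(x+n_jb/q)^{-1}y_j$. We obtain $\xi\in O$ with $d(\pr T^{n_j}\xi,y_j)<\epsilon/2$ for all the remaining $j\leq J$. For large $J$ the full average is less than $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Analytic}]
Let $Y_0\subset Y$ be countable and dense. Apply Lemma \ref{AnalyticSteer} to the primes, with each constant target in $Y_0$. Apply it also to each polynomial $P$ and each pair $y^\pm\in Y_0$, with $y_j=y^+$ if $\mu(j)=1$ and $y_j=y^-$ otherwise.

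A generic pair in $\cY$ satisfies these countably many conclusions, together with those of Lemmas \ref{Generic} and \ref{AnalyticUE}. Part (1) follows at once. Part (2) follows because $\mu$ takes each of the values $\pm1$ with density $3/\pi^2$. Finally, the invariant measure has full support, so the non-zero powers of $T$ are minimal and $\alpha$ is irrational.
\end{proof}

\section{Choice of coordinates}\label{CoordSec}

From now on we work on $\bT^6$, whose points are written
\[
x=(y,v,\theta,z),\qquad y\in\bT^3,\quad v,\theta,z\in\bT.
\]
The coordinate $y$ will store the schedule of halts, $v$ will be the budget, and $\theta$ the clock. Motion in $z$ will be responsible for equidistribution. Let $R_t$ and $\Theta_t$ be the translations by $t$ in $z$ and in $\theta$ respectively. Let $\cD$ be the group of $C^\infty$ volume preserving diffeomorphisms of $\bT^6$, with the $C^\infty$ topology. Put
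\[
\Omega=[-\tfrac14,\tfrac14]^3,\qquad J^+=\{\theta:\cos2\pi\theta\geq-\tfrac12\},\qquad J^-=\{\theta:\cos2\pi\theta\leq\tfrac12\}.
\]

The next lemma makes all the $z$-circles nearly equidistributed, and at the same time places certain four-dimensional boxes inside given open sets.

\begin{lemma}\label{Coordinates}
Let $q\in\bN$ and $\epsilon>0$. Let $\phi$ be a trigonometric polynomial of mean zero on $\bT^6$, and let $(E_i)_{i\in I}$ be finitely many non-empty open sets. Then there are $G\in\cD$ commuting with $R_{1/q}$, and rational points $z_i^\pm\in\bT$, such that:
\begin{enumerate}
\item $\big|\int_0^1\phi(GR_tx)\dd t\big|\leq\epsilon$ for all $x$;
\item $G\big(\Omega\times\{0\}\times J^\pm\times\{z_i^\pm\}\big)\subset E_i$ for all $i$ and both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(w,z)$ with $w\in\bT^5$. For a large integer $\ell$, let
\[
G_1(w,z)=\big(w+qz(\ell,\ell^2,\dots,\ell^5),z\big).
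\]
This map commutes with $R_{1/q}$. Every frequency of $\phi\circ G_1$ has a non-zero $z$-component, so $\phi\circ G_1$ has mean zero on every $z$-circle.

Each $G_1^{-1}E_i$ contains a product $O_i\times I_i$ of non-empty open sets. Choose rational points $z_i^\pm\in I_i$ that are all distinct modulo $1/q$.

We claim that there is a smooth isotopy $\gamma^\pm_{i,t}$, $0\leq t\leq1$, of volume preserving diffeomorphisms of $\bT^5$, which starts at the identity and at time $1$ maps $\Omega\times\{0\}\times J^\pm$ into $O_i$. Indeed, this set lies in an open coordinate box. Take coordinates $(\zeta,v)\in\bR^4\times\bR$ with origin at its center. The vector field $-\zeta\cdot\partial_\zeta+4v\partial_v$ is divergence free, so its contraction with the volume form is exact on the box. Cutting off a primitive gives a divergence free field on $\bT^5$ that agrees with it near our set. Its flow shrinks the set to the origin. Composing with translations proves the claim.

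Let $\chi:\bR\to[0,1]$ be smooth and supported in $(-\tau,\tau)$, with $\chi(0)=1$. For small $\tau$, define
\[
G_2(w,z)=\big(\gamma^\pm_{i,\chi(t)}(w),z\big)\quad\text{if }z\equiv z_i^\pm+t\pmod{1/q}\text{ with }|t|<\tau,
\]
and let $G_2$ be the identity elsewhere. Then $G_2\in\cD$ commutes with $R_{1/q}$, and $G=G_1G_2$ satisfies (2). On each $z$-circle, $G$ differs from $G_1$ on a set of measure at most $4q|I|\tau$. So (1) holds when $\tau$ is small.
\end{proof}

\section{A flow that can be halted}

We first build a flow on $\bT^3$ whose orbits produce arbitrary binary signals. It is a suspension of the horseshoe of an area preserving H\'enon map; see \cite{DN79}.

\begin{lemma}\label{Tape}
There are a smooth divergence free vector field $Z$ on $\bT^3$ and a smooth function $h:\bT^3\to[0,1]$ with the following property. For every $(\omega_j)\in\{0,1\}^\bZ$, there is an orbit $y(s)$ of $Z$ contained in $\Omega$ such that, for all $j$,
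\begin{enumerate}
\item $h(y(s))=1$ on $[j,j+1]$ if $\omega_j=\omega_{j+1}=1$;
\item $\int_j^{j+1}h(y(s))\dd s=\frac12(\omega_j+\omega_{j+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(a,b)=(b,b^2-100-a)$. Given $\omega$, consider the sequences $(b_j)$ with $b_j\in[8,12]$ if $\omega_j=1$, and $b_j\in[-12,-8]$ otherwise. The map
\[
(b_j)\longmapsto\Big((2\omega_j-1)\sqrt{100+b_{j-1}+b_{j+1}}\Big)
\]
is a contraction of this set in the supremum norm. Its fixed point gives an orbit $(b_{j-1},b_j)$ of $f$ in the square $[-12,12]^2$.

The map $f$ is a rotation followed by a shear. Hence it is the time one map of a Hamiltonian vector field that depends smoothly and periodically on $t\in\bT$. Cut off the Hamiltonian so that it is supported in a large open disc $\Delta$, without changing the trajectories that start in the square for $0\leq t\leq1$. Denote the new time one map again by $f$.

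Add to this field $\kappa(a,b)\partial_t$, where $\kappa$ is compactly supported in a larger disc $\Delta'$ and equals $1$ on $\Delta$. The result is a compactly supported divergence free field on $\Delta'\times\bT$. For large $C$ and small $c$, the map
\[
(a,b,t)\longmapsto c\big(\sqrt{a+C}\cos2\pi t,\sqrt{a+C}\sin2\pi t,b\big)
\]
embeds $\Delta'\times\bT$ in $\Omega$ with constant Jacobian. Let $Z$ be the image of the field, extended by zero.

Choose a smooth $\sigma:\Delta\to[0,1]$ of compact support, equal to $1$ on $[-12,12]\times[8,12]$ and to $0$ on $[-12,12]\times[-12,-8]$. Choose a smooth $\chi:[0,1]\to[0,1]$ of integral $\frac12$, equal to $0$ near $0$ and to $1$ near $1$. At the point reached from $(\zeta,0)\in\Delta\times\bT$ after time $t\in[0,1]$, put
\[
h=(1-\chi(t))\sigma(\zeta)+\chi(t)\sigma(f\zeta).
\]
Extended by zero, this is a smooth function. Along the orbit found above we have $h(y(j+t))=(1-\chi(t))\omega_j+\chi(t)\omega_{j+1}$, which gives (1) and (2).
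\end{proof}

Let $\beta:\bT\to[0,1]$ be smooth and equal to $1$ near $0$. For $K\geq1$ and $0<\eta\leq1$, let $(\Phi_s)$ be the flow on $\bT^6$ of the vector field
\begin{equation}\label{FieldEq}
X=Z+\eta h(y)\,\partial_v+K\big(1-\beta(v)h(y)\big)\,\partial_z.
\end{equation}
This flow preserves volume and the coordinate $\theta$. It commutes with all $R_t$ and $\Theta_t$. For fixed $\beta$ and $K$, the fields $X$ are bounded in $C^\infty$ independently of $\eta$.

The rotation in $z$ halts when $h(y)=\beta(v)=1$. We show first that no orbit can halt for much of the time.

\begin{lemma}\label{Equidistribution}
Suppose that $\psi$ is smooth and that its mean on every $z$-circle is at most $\epsilon$ in absolute value. If $\int\beta$ is small enough and $K$ is large enough, in terms of $\psi$ and $\epsilon$ only, then
\[
\Big|\frac1L\int_0^L\psi(\Phi_sx)\dd s\Big|\leq2\epsilon\quad\text{for all }0<\eta\leq1,\ L\geq\frac1\eta,\ x\in\bT^6.
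\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_0+\partial_zg$, where $g$ is smooth and $\psi_0$ is the mean over $z$-circles. By \eqref{FieldEq},
\begin{equation}\label{CobZEq}
\partial_zg=\beta h\,\partial_zg+\frac1K\big(Xg-Zg-\eta h\,\partial_vg\big).
\end{equation}
Along an orbit, a lift of $v$ to $\bR$ is non-decreasing with $v'=\eta h\leq\eta$. Therefore
\begin{equation}\label{BudgetEq}
\int_0^L\beta(v)h(y)\dd s=\frac1\eta\int_{v(0)}^{v(L)}\beta\leq\frac{\eta L+1}\eta\int_\bT\beta\leq2L\int_\bT\beta.
\end{equation}
The integral of $Xg$ along the orbit is at most $2\sup|g|$ in absolute value. By \eqref{CobZEq} and \eqref{BudgetEq}, the average of $\partial_zg$ is $O_\psi(\int\beta+1/K)$. Since $|\psi_0|\leq\epsilon$, the lemma follows.
\end{proof}

On the other hand, any schedule of halts can be carried out if it fits within the budget. No spacing is required between halts at the same place.

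\begin{lemma}\label{Halting}
Suppose that $K\equiv1/m\pmod1$ with $m\in\bN$, and that $\beta=1$ on $[0,v_0]$. Put $D=m+3$. Let $\Sigma\subset\bR$ be a finite set with $2D\eta|\Sigma|\leq v_0$. Let $\zeta:\Sigma\to\frac1m\bZ/\bZ$ satisfy $\zeta(s)=\zeta(s')$ whenever $|s-s'|\leq D$. Then for every $\theta$ there is $x$ such that
\[
\Phi_sx\in\Omega\times[0,v_0]\times\{\theta\}\times\{\zeta(s)\}\quad\text{for all }s\in\Sigma.
\]
\end{lemma}

\begin{proof}
Split $\Sigma$ at its gaps of length greater than $D$. This gives clusters $C_1<\dots<C_r$, and $\zeta$ has a constant value $\zeta_i$ on $C_i$. Put $j_i=\lfloor\min C_i\rfloor$ and $j_i'=\lfloor\max C_i\rfloor+1$. The interval $[j_i,j_i']$ contains at most $D|C_i|$ integers, and there are more than $m$ integers strictly between $j_i'$ and $j_{i+1}$.

Set $\omega_j=1$ on every interval $[j_i,j_i']$. Between $j_i'$ and $j_{i+1}$, set $\omega_j=1$ at fewer than $m$ places and $\omega_j=0$ at the others, in such a way that the number of zeros is congruent to $m(\zeta_{i+1}-\zeta_i)$ modulo $m$. Set all remaining $\omega_j$ equal to $0$. In total there are at most $2D|\Sigma|$ ones.

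Let $y(s)$ be the orbit given by Lemma \ref{Tape}, and choose $x$ with $\Phi_{j_1}x=(y(j_1),0,\theta,\zeta_1)$. For $j_1\leq s\leq j_r'$,
\[
0\leq v(s)=\eta\int_{j_1}^sh\leq2D\eta|\Sigma|\leq v_0.
\]
So $\beta(v(s))=1$ and $z'=K(1-h)$ throughout this range. By Lemma \ref{Tape}, $z$ is constant on each $[j_i,j_i']$. Between $j_i'$ and $j_{i+1}$ it advances by $K$ times the number of zeros, which is $\zeta_{i+1}-\zeta_i$ modulo $1$. Hence $z=\zeta_i$ on $[j_i,j_i']$.
\end{proof}

\section{Periodic perturbations}

Let $\cP$ be the set of maps $HR_{1/q}H^{-1}$ with $H\in\cD$ and $q\in\bN$. It contains the identity.

Fix a countable set of smooth functions that is dense in the unit ball of the continuous functions of mean zero on $\bT^6$. Let $(\phi_k)$ be a sequence in which each of them occurs infinitely often. Let $\cU_k$ be the open set of all $T\in\cD$ such that
\begin{equation}\label{UkEq}
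\sup\Big|\bE_{n\leq N}\phi_k\circ T^n\Big|<\frac1k\quad\text{and}\quad\Big|\int(\phi_k\circ T^{N'})\,\overline{\phi_k}\Big|<\frac1k
\end{equation}
for some $N,N'\in\bN$. Suppose $T$ lies in every $\cU_k$. By the first condition, volume is its only invariant measure. By the second, it has no eigenfunction of mean zero. Together with Lemma \ref{Generic}, this gives
\begin{equation}\label{GEq}
\bigcap_k(\cU_k\cap\cO_k)\subset\cG.
\end{equation}

The following proposition is the inductive step for both remaining theorems.

\begin{proposition}\label{Step}
Let $T_0=HR_{1/q}H^{-1}\in\cP$, let $\cN$ be a neighborhood of $T_0$, and let $k\in\bN$. Let $(E_i)_{i\in I}$ be finitely many non-empty open sets. Then there are $\delta,D,c>0$ such that, for every sufficiently large multiple $Q$ of $2q$, there is $T\in\cP\cap\cN\cap\cU_k$ with $T^Q=\id$ and the following property.

Let $\theta\in\bT$, and put $s_n=\delta Q\cos2\pi(\theta+n/Q)$. Let $\Sigma\subset\bZ/Q\bZ$ with $|\Sigma|\leq cQ$. Let $i:\Sigma\to I$ satisfy $i(n)=i(n')$ whenever $|s_n-s_{n'}|\leq D$. Then there is a point $x$ such that
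\[
T^nx\in T_0^nE_{i(n)}\quad\text{for all }n\in\Sigma.
\]
\end{proposition}

\begin{proof}
After conjugating by $H$, we may assume $T_0=R_{1/q}$, with $\phi_k$ replaced by $\phi_k\circ H$. Put $\epsilon=1/(20k)$. Let $\phi$ be a trigonometric polynomial of mean zero that is uniformly within $\epsilon$ of this function. Then $|\phi|\leq2$.

\smallskip
(1) \emph{Choice of parameters.} We make the following choices, in order.
\begin{itemize}
\item Take $G$ and $z_i^\pm$ from Lemma \ref{Coordinates}, and put $\psi=\phi\circ G$. Let $m$ be a common denominator of the $z_i^\pm$, and put $D=m+3$.
\item Take $\beta$ and $K\equiv1/m\pmod1$ such that Lemma \ref{Equidistribution} holds for $\psi$.
\item Take $v_0>0$ such that $\beta=1$ on $[0,v_0]$ and
\begin{equation}\label{BoxEq}
G\big(\Omega\times[0,v_0]\times J^\pm\times\{z_i^\pm\}\big)\subset E_i\quad\text{for all }i.
\end{equation}
\item Take $\lambda$ large in terms of $\psi$ and $\epsilon$, for the two applications of Lemma \ref{Sweep} below.
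\item Take $\delta$ small in terms of all the above, $q$ and $\cN$. Then take $c$ with $Dc<\delta$ and $2D\lambda c\leq\delta v_0$.
\end{itemize}
For a large multiple $Q$ of $2q$, put
\[
\Lambda=\delta Q,\qquad\eta=\lambda/\Lambda,
\]
and let $(\Phi_s)$ be the flow of \eqref{FieldEq}. Define $\Psi(x)=\Phi_{\Lambda\cos2\pi\theta}(x)$, where $\theta$ is the clock coordinate of $x$. This is an element of $\cD$ that commutes with all $R_t$. Set
\[
T=(G\Ps i)\,\Theta_{1/Q}R_{1/q}\,(G\Psi)^{-1}.
\]
The integer vector $(1,Q/q)$ is primitive, so an automorphism of the $(\theta,z)$-torus conjugates $\Theta_{1/Q}R_{1/q}$ to $R_{1/Q}$. Thus $T\in\cP$ and $T^Q=\id$. If $x'$ has clock coordinate $\theta$, then
\begin{equation}\label{OrbitEq}
T^n(G\Psi x')=R_{n/q}\,G\,\Theta_{n/Q}\,\Phi_{s_n}x'.
\end{equation}

\smallskip
(2) \emph{The perturbation is small.} We have $T=GFG^{-1}R_{1/q}$, where
\[
F(x)=\Theta_{1/Q}\Phi_{b(\theta)}(x),\qquad b(\theta)=\Lambda\big(\cos2\pi(\theta+1/Q)-\cos2\pi\theta\big).
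\]
For every $r$, the $C^r$ norm of $b$ is $O_r(\delta)$. The vector fields \eqref{FieldEq} are bounded in $C^\infty$ uniformly in $\eta$. So $F$ tends to the identity in $C^\infty$ as $\delta$ and $1/Q$ tend to $0$. Since $G$ was fixed before $\delta$, we have $T\in\cN$ when $\delta$ is small and $Q$ is large.

\smallskip
(3) \emph{Equidistribution.} Since $\Theta_t$ commutes with the flow, Lemma \ref{Equidistribution} verifies the hypothesis of Lemma \ref{Sweep} for the function $(t,x)\mapsto\psi(\Theta_tx)$, with $L_0=1/\eta$ and $2\epsilon$ in place of $\epsilon$. As $\Lambda=\lambda L_0$, we obtain
\begin{equation}\label{IntEq}
\Big|\int_0^1\psi\big(\Theta_t\Phi_{\Lambda\cos2\pi(\theta+t)}x\big)\dd t\Big|\leq4\epsilon\quad\text{for all }\theta,x.
\end{equation}
By \eqref{OrbitEq}, the average of $\phi(T^nG\Psi x')$ over $1\leq n\leq Q$ with $n\equiv a\pmod q$ is a Riemann sum for this integral, with $x=R_{a/q}x'$ and mesh $q/Q$. The integrand has derivative $O_{\psi,K}(1+\Lambda)$. The error is therefore $O_{\psi,K}(q\delta+q/Q)$, which we may take to be less than $\epsilon$. Hence $\sup|\bE_{n\leq Q}\phi\circ T^n|\leq5\epsilon$. This gives the first condition in \eqref{UkEq}.

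For the second, note that $Q/2$ is a multiple of $q$. Hence
\[
\int(\phi\circ T^{Q/2})\,\overline\phi=\int\psi\big(\Theta_{1/2}\Phi_{-2\Lambda\cos2\pi\theta}x\big)\,\overline{\psi(x)}\dd x.
\]
Write $x=\Theta_tx_0$, where $x_0$ has clock coordinate $0$, and integrate first in $t$. Lemma \ref{Sweep}, applied to $(t,x)\mapsto\psi(\Theta_{t+1/2}x)\overline{\psi(\Theta_tx_0)}$, bounds the inner integral by $8\epsilon$. Replacing $\phi$ by $\phi_k$ costs at most $3\epsilon$. Thus $T\in\cU_k$.

\smallskip
(4) \emph{The prescribed orbit.} Split the finite set $\{s_n:n\in\Sigma\}$ into clusters at its gaps of length greater than $D$. The index $i(n)$ is constant on each cluster. Each cluster has diameter at most $DcQ<\Lambda$, so it lies in $[-\Lambda/2,\Lambda]$ or in $[-\Lambda,\Lambda/2]$. Accordingly, we can give it a sign such that $\theta+n/Q\in J^\pm$ for all the corresponding $n$. On this cluster put $\zeta(s_n)=z_{i(n)}^\pm$.

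We have $2D\eta|\Sigma|\leq2D\lambda c/\delta\leq v_0$. So Lemma \ref{Halting} gives a point $x'$ with clock coordinate $\theta$ such that
\[
\Theta_{n/Q}\Phi_{s_n}x'\in\Omega\times[0,v_0]\times J^\pm\times\{z_{i(n)}^\pm\}\quad\text{for all }n\in\Sigma.
\]
By \eqref{BoxEq} and \eqref{OrbitEq}, the point $x=G\Psi x'$ has the required property.
\end{proof}

\section{Orbits at prime times}

Fix a complete metric on $\cD$. In both proofs below we start from $T_0=\id$ and $\cN_0=\cD$, and choose $T_k\in\cP\cap\cU_k$ in the interior of $\cN_{k-1}$. Being periodic, $T_k$ also lies in $\cO_k$. We then choose a closed ball $\cN_k\subset\cN_{k-1}\cap\cU_k\cap\cO_k$ about $T_k$, of radius at most $2^{-k}$. The maps $T_k$ converge in $\cD$, and their limit $T$ belongs to $\cG$ by \eqref{GEq}.

\begin{proof}[Proof of Theorem \ref{Trap}]
Let $U'$ be a non-empty open set whose closure lies in $U$. We arrange that for each $k$ the set
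\[
E^{(k)}=\{x:T_k^nx\in U'\text{ for all }n\in S\}
\]
is non-empty. This holds for $k=0$.

Suppose it holds for $k-1$. Since $T_{k-1}$ is periodic, $E^{(k-1)}$ is open. Apply Proposition \ref{Step} to $T_{k-1}$ with this single open set. Take $Q=j!$ with $j$ large, and let $\Sigma$ be the image of $S$ in $\bZ/Q\bZ$. As $S$ is thin, $|\Sigma|\leq cQ$. We obtain $T_k$ and $x_k$ such that
\[
T_k^nx_k\in T_{k-1}^nE^{(k-1)}\subset U'\quad\text{for all }n\in S.
\]

Let $x$ be a limit point of $(x_k)$. For each $n\in S$, the point $T^nx$ lies in the closure of $U'$, and hence in $U$.
\end{proof}

To prescribe the distribution, we need to send most primes to targets of their own. The next lemma shows that the spacing condition in Proposition \ref{Step} allows this.

\begin{lemma}\label{Isolated}
Fix $\delta,D,\epsilon>0$. Let $Q=j!$ with $j$ large, and let $\Sigma$ be the image of the primes in $\bZ/Q\bZ$. With $s_n$ as in Proposition \ref{Step}, call $n\in\Sigma$ \emph{isolated} if $|s_n-s_{n'}|>D$ for all other $n'\in\Sigma$. Then for some $\theta$, all but at most $\epsilon\varphi(Q)$ of the units modulo $Q$ are isolated.
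\end{lemma}

\begin{proof}
The set $\Sigma$ consists of the units and of the $o(\varphi(Q))$ primes dividing $Q$. Choose $\theta$ uniformly at random, and put $\rho=\epsilon/8$. We have
\[
|s_n-s_{n'}|\geq8\delta Q\,\Big\|\frac{n-n'}Q\Big\|\,\Big\|2\theta+\frac{n+n'}Q\Big\|.
\]
If $\|2\theta+2n/Q\|\geq2\rho$, one of these two norms is at least $\rho$. Put $D'=D/(8\delta\rho)$. A unit $n$ that is not isolated must then satisfy one of the following:
\begin{enumerate}
\item $\|2\theta+2n/Q\|<2\rho$;
\item $\|2\theta+(n+n')/Q\|\leq D'/Q$ for some $n'\in\Sigma$;
\item $n+l\in\Sigma$ for some $l$ with $0<|l|\leq D'$.
\end{enumerate}
The first event has probability $4\rho$. The second has probability at most $2D'|\Sigma|/Q=o(1)$. For fixed $l\neq0$, the proportion of units $n$ for which $n+l$ is a unit is
\[
\prod_{p\leq j,\ p\nmid l}\Big(1-\frac1{p-1}\Big)=o(1).
\]
So the expected proportion of units that are not isolated is at most $\epsilon/2+o(1)$.
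\end{proof}

Let $W$ be the Wasserstein distance between probability measures on $\bT^6$, that is, the least value of $\int d(x,x')$ over their couplings. If $T^Q=\id$, the prime number theorem in arithmetic progressions shows that $\nu_N(T,x)$ converges to
\[
\nu_\infty(T,x)=\bE_{n\in(\bZ/Q\bZ)^\times}\delta_{T^nx}.
\]

\begin{lemma}\label{Refine}
Let $T_0\in\cP$ and $x_0$ satisfy $W(\nu_\infty(T_0,x_0),\nu)<\epsilon_0$. Let $\cN$ be a neighborhood of $T_0$ and let $k\in\bN$. Then there are $T\in\cP\cap\cN\cap\cU_k$ and $x$ such that
\[
W(\nu_\infty(T,x),\nu)<\frac{\epsilon_0}2,\qquad\sup_{N\geq2}W\big(\nu_N(T,x),\nu_N(T_0,x_0)\big)\leq2\epsilon_0.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=\epsilon_0/8$, and let $q$ be the period of $T_0$. When $q\mid q_1$, each unit modulo $q$ lifts to $\varphi(q_1)/\varphi(q)$ units modulo $q_1$, and this number can be made arbitrarily large. By discretizing an optimal coupling, we find such a $q_1$ and points $\xi_a$, indexed by the units modulo $q_1$, with
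\[
W\Big(\bE_a\delta_{\xi_a},\nu\Big)<\epsilon,\qquad\bE_ad(\xi_a,T_0^ax_0)<\epsilon_0.
\]
By the prime number theorem in arithmetic progressions, there is $N_0\geq q_1$ such that
\begin{equation}\label{N0Eq}
\frac1{\pi(N)}\sum_{N_0<p\leq N}d(\xi_p,T_0^px_0)<\epsilon_0\quad\text{for all }N\geq2.
\end{equation}

Apply Proposition \ref{Step} with the open sets
\[
E_a=\{x:d(T_0^ax,\xi_a)<\epsilon\},\qquad E_*=\{x:d(T_0^nx,T_0^nx_0)<\epsilon\text{ for all }n\}.
\]
Take $Q=j!$ large, and take $\Sigma$ and $\theta$ as in Lemma \ref{Isolated}. Put $i(n)=n\bmod q_1$ if $n$ is an isolated unit that is not the residue of a prime $p\leq N_0$. Put $i(n)=*$ otherwise. This assignment satisfies the spacing condition, so we obtain $T$ and $x$.

For large $Q$, fewer than $2\epsilon\varphi(Q)$ units have index $*$. Every other unit $n$ satisfies $d(T^nx,\xi_n)<\epsilon$. It follows that $W(\nu_\infty(T,x),\nu)<4\epsilon=\epsilon_0/2$.

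For every prime $p$, either $d(T^px,T_0^px_0)<\epsilon$, or $p>N_0$ and $d(T^px,\xi_p)<\epsilon$. By \eqref{N0Eq}, the average of $d(T^px,T_0^px_0)$ over $p\leq N$ is at most $\epsilon_0+\epsilon$ for every $N\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AnyMeasure}]
Start with $T_0=\id$, any point $x_0$, and $\epsilon_0=1$. Lemma \ref{Refine} produces $T_k$ and $x_k$ inductively, with
\[
W(\nu_\infty(T_k,x_k),\nu)<2^{-k},\qquad\sup_{N\geq2}W\big(\nu_N(T_{k+1},x_{k+1}),\nu_N(T_k,x_k)\big)\leq2^{1-k}.
\]
Let $T\in\cG$ be the limit of the $T_k$, and let $x$ be a limit point of the $x_k$. For each fixed $N$, the measure $\nu_N(T,x)$ is a limit point of the measures $\nu_N(T_k,x_k)$. Summing the second estimate gives
\[
W\big(\nu_N(T,x),\nu_N(T_k,x_k)\big)\leq2^{2-k}\quad\text{for all }N\text{ and }k.
\]
Hence $\limsup_NW(\nu_N(T,x),\nu)\leq5\cdot2^{-k}$ for every $k$, which proves the theorem.
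\end{proof}

\end{document}
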